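\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Tail}{\operatorname{Tail}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dtt}{\,\frac{{\rm d}t}{t}}
\allowdisplaybreaks

\title{Optimal constants in the nonlocal Harnack inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Fractional $p$-Laplacian, measurable coefficients, Harnack inequality, ellipticity ratio, H\"older regularity}

\begin{abstract}
We find the exact order of growth of the Harnack constant, as a function of the ellipticity ratio, for operators of fractional $p$-Laplacian type with measurable coefficients, in every dimension and for all $s\in(0,1)$ and $p>1$. It is a power, with a logarithmic correction for one value of $p$. For $sp<n$ we also find the optimal order of the weak Harnack constants and of the H\"older exponent.
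\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, $s\in(0,1)$ and $p\in(1,\infty)$. This paper concerns the weak solutions, in an open set $\Omega\subset\R^n$, of the equation
\begin{equation}\label{eq}
P.V.\int_{\R^n}K(x,y)|u(x)-u(y)|^{p-2}(u(x)-u(y))\dy=0,
\end{equation}
where the kernel is measurable and satisfies
\begin{equation}\label{hpK}
K(x,y)=K(y,x),\qquad 1\le K(x,y)|x-y|^{n+sp}\le\Lambda .
\end{equation}
Symmetry is no restriction, since the weak formulation involves only the symmetric part of $K$. A lower bound $\lambda$ other than $1$ is removed by dividing $K$ by $\lambda$, so $\Lambda$ is the \emph{ellipticity ratio}. The values of a function far from a ball are measured by
\[
\Tail(v;x_0,R):=\left[R^{sp}\int_{\R^n\setminus B_R(x_0)}|v(y)|^{p-1}|y-x_0|^{-n-sp}\dy\right]^{\frac1{p-1}}.
\]

Di Castro, Kuusi and Palatucci \cite[Theorem 1.1]{DKP14} proved a Harnack inequality with tail for \eqref{eq}, with a constant whose dependence on $\Lambda$ is left unspecified. For second order linear equations in divergence form, the best constant grows like $\exp(c\sqrt\Lambda)$, by the theorem of Bombieri and Giusti \cite{BG72}. We show that in the nonlocal case the growth is polynomial, and we determine it exactly. Set
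\[
\theta:=\max\left\{\frac n{n+sp},\frac{n-1}p\right\},\qquad
\ell:=\begin{cases}\log(e\Lambda)&\text{if }\frac n{n+sp}=\frac{n-1}p,\\ 1&\text{otherwise,}\end{cases}
\]
and
\begin{equation}\label{defH}
H(\Lambda):=\big(\Lambda^{1+\theta}\,\ell^{\,\theta}\big)^{\frac1{p-1}}.
\end{equation}

\begin{thm}[\bf Optimal nonlocal Harnack inequality]\label{thm_harnack}
Let $n\geq1$, $s\in(0,1)$ and $p\in(1,\infty)$. There is a constant $c=c(n,s,p)$ with the following properties.

{\rm(i)} If $u$ is a weak solution to \eqref{eq} and $u\ge0$ in $B_R(x_0)\subset\Omega$, then for $0<r\le R/2$
\[
\sup_{B_r(x_0)}u\le c\,H(\Lambda)\left[\inf_{B_r(x_0)}u+\left(\frac rR\right)^{\frac{sp}{p-1}}\Tail(u_-;x_0,R)\right].
\]

{\rm(ii)} For every sufficiently large $\Lambda$ there are a kernel satisfying \eqref{hpK} and a function $u\in W^{s,p}(\R^n)$, nonnegative in $\R^n$, which is a weak solution in $B_2$ and satisfies
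\[
\sup_{B_1}u\ge c^{-1}H(\Lambda)\inf_{B_1}u>0 .
\]
\end{thm}

For linear equations the best constant is thus of order $\Lambda^{(n+1)/2}$ if $n\ge3$, whatever $s$ is, and of order $\Lambda^{1+n/(n+2s)}$ if $n\le2$. The logarithm appears only when $n\ge2$ and $p=n(n-1)/(n-(n-1)s)$, and by (ii) it cannot be removed there.

The weak Harnack inequality \cite[Theorem 1.2]{DKP14} has an optimal form too, in its whole range of exponents.

\begin{thm}[\bf Optimal nonlocal weak Harnack inequality]\label{thm_weak}
Suppose either that $0<t\le p-1$, or that $sp<n$ and $0<t<n(p-1)/(n-sp)$. If $u$ is a weak supersolution to \eqref{eq} and $u\ge0$ in $B_R(x_0)\subset\Omega$, then for $0<r\le R/2$
\[
\left(\fint_{B_r(x_0)}u^t\dx\right)^{\frac1t}\le c\,\Lambda^{\nu}\left[\inf_{B_r(x_0)}u+\left(\frac rR\right)^{\frac{sp}{p-1}}\Tail(u_-;x_0,R)\right],
\]
where $c=c(n,s,p,t)$ and
\[
\nu:=\frac1{p-1}+\frac n{sp}\left(\frac1{p-1}-\frac1t\right)_+ .
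\]
The factor $\Lambda^\nu$ cannot be replaced by $o(\Lambda^\nu)$ as $\Lambda\to\infty$, even for supersolutions that are nonnegative in $\R^n$.
\end{thm}

The same method applies to the H\"older exponent.

\begin{thm}[\bf Optimal H\"older exponent]\label{thm_holder}
There are positive constants $\tau$ and $c$, depending only on $n,s,p$, with the following properties.

{\rm(i)} Let $\alpha=\tau\Lambda^{-1/(p-1)}$. Every weak solution to \eqref{eq} in $B_R(x_0)$ satisfies
\[
\operatorname*{osc}_{B_r(x_0)}u\le c\left(\frac rR\right)^{\alpha}\left[\sup_{B_R(x_0)}|u|+\Tail(u;x_0,R)\right],\qquad 0<r\le R.
\]

{\rm(ii)} Let $sp<n$. For every $\alpha\in(0,s/2]$ there are a kernel satisfying \eqref{hpK} with $\Lambda\le c\,\alpha^{1-p}$ and a nonzero weak solution in $\R^n$ which is positively homogeneous of degree $\alpha$.
\end{thm}

Some restriction is needed in (ii), because for $sp>n$ Morrey's embedding gives an exponent independent of $\Lambda$. Throughout the paper $s$ is fixed, and we claim no uniformity as $s\to1$.

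\medskip

Let us compare these statements with what is known in \emph{the linear case $p=2$}, where the formulation of the Harnack inequality with a tail goes back to Kassmann \cite{Kas11}. The work closest to ours is that of Mosconi \cite{Mos18}, who showed that nonlocal equations allow polynomial bounds. For every $\delta>0$ he proved a weak Harnack inequality, for the average over an exterior annulus, with constant $c_\delta\Lambda^{1+\delta}$, and he deduced the H\"older exponent $\Lambda^{-1-\delta}/c_\delta$. He asked whether $\delta=0$ is allowed in the underlying estimate for the torsion function. We answer this affirmatively in Remark~\ref{rem_torsion}. The behavior of second order equations is very different: Guerra \cite{Gue26} has recently shown that for $n\ge3$ their H\"older exponent can be as small as $\exp(-c\sqrt\Lambda)$. See also \cite{AADKM26} for the Bombieri--Giusti bound under coarse-grained ellipticity.

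For general $p$, the results of \cite{DKP14,DKP16} have been extended, among other settings, to fractional De Giorgi classes \cite{Coz17}, to nonstandard growth \cite{CKW23} and to parabolic equations \cite{Pra26}. To our knowledge, the order of the nonlocal Harnack constant had not been determined for any $n,s,p$.

\medskip

Our proofs use three ideas from earlier work. As in Caffarelli, Chan and Vasseur \cite{CCV11}, we subtract the cutoff function from $u$ instead of multiplying by it. As in \cite{CCV11,Coz17}, we keep the term with a good sign produced by the interaction between a level set and its complement. Finally, we adapt radial cutoffs to the solution. This is how Bella and Sch\"affner \cite{BS21,BS23} replace $n$ by $n-1$ in local problems, and it gives them an $L^\infty$ estimate that is sharp in the ellipticity ratio \cite{BS24}.

The main new point is that, apart from a tail, the error made by the cutoff involves only pairs of points that \emph{both} lie in the level set. It is therefore superlinear in the size of that set, and we can iterate without any Sobolev inequality. To reach the exponent $\theta$, we measure the level sets with a weight built from a one-dimensional maximal function. The matching examples are chains of small balls joined by strong interactions. Two distant balls give the exponent $n/(n+sp)$, and a tightly packed chain gives $(n-1)/p$. When the two exponents agree, a chain whose spacing runs through about $\log\Lambda$ dyadic scales does better than either.

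\medskip

Section~\ref{sec_prel} contains the definitions and the few known facts we need. In Section~\ref{sec_inf} we bound the infimum of supersolutions from below. Section~\ref{sec_harnack} gives the sharp supremum estimate and Theorem~\ref{thm_harnack}(i). The estimates of Theorems~\ref{thm_weak} and~\ref{thm_holder} are proved in Section~\ref{sec_weak}, and all the examples are built in Section~\ref{sec_opt}.

\section{Preliminaries}\label{sec_prel}

We write $J(t):=|t|^{p-2}t$, $K_0(x,y):=|x-y|^{-n-sp}$, and
\begin{gather*}
\E(u,\eta):=\int_{\R^n}\int_{\R^n}J(u(x)-u(y))(\eta(x)-\eta(y))K(x,y)\dx\dy,\\
\M(v):=\int_{\R^n}\frac{|v(y)|^{p-1}}{(1+|y|)^{n+sp}}\dy .
\end{gather*}
The form associated with a kernel $K_i$ is denoted by $\E_i$. By symmetry,
\begin{equation}\label{half}
\E(u,\eta)=2\iint_{\{\eta(x)>\eta(y)\}}J(u(x)-u(y))(\eta(x)-\eta(y))K\dx\dy .
\end{equation}

\begin{defn}
A \emph{test function} in $\Omega$ is a nonnegative $\eta\in W^{s,p}(\R^n)$ with compact support in $\Omega$. A function $u\in W^{s,p}_{\rm loc}(\Omega)$ with $\M(u)<\infty$ is a \emph{weak subsolution} to \eqref{eq} in $\Omega$ if $\E(u,\eta)\le0$ for all test functions $\eta$. It is a \emph{weak supersolution} if $-u$ is a weak subsolution, and a \emph{weak solution} if it is both.
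\end{defn}

The integrals converge absolutely. These classes contain those of \cite{DKP14}, where $u\in W^{s,p}(\R^n)$ is required.

\subsection{Notation}
Suprema and infima are essential ones, and inclusions between level sets hold up to null sets. We put $v_\pm=\max\{\pm v,0\}$ and $B_r=B_r(0)$. The letter $c$ stands for positive constants that may vary between occurrences. They depend only on $n,s,p$, and on the exponent $t$ when Theorem~\ref{thm_weak} is concerned. \emph{They never depend on $\Lambda$.}

The substitution $u\mapsto u(x_0+r\,\cdot)$ replaces $K$ by $r^{n+sp}K(x_0+rx,x_0+ry)$, which satisfies \eqref{hpK} with the same $\Lambda$. We may therefore work at unit scale.

\subsection{Known results on subsolutions and fractional spaces}
From the existing regularity theory we use only the qualitative fact that weak subsolutions are locally bounded from above. See \cite[Theorem 1.1]{DKP16}, and \cite{Coz17,KKP17} for the present class of functions. In Section~\ref{sec_weak} we also use the embedding $W^{s,p}(B_1)\subset L^{np/(n-sp)}(B_1)$, valid for $sp<n$; see \cite{DPV12}.

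\subsection{Two classical tools}
The first is the weak type $(1,1)$ inequality for the Hardy--Littlewood maximal function on the line, applied to the image of a measure under $x\mapsto|x|$.

\begin{lemma}\label{lem_max}
Let $\mu$ be a finite Borel measure on $\R^n$ and let $\delta>0$. For all $\rho\in\R$ outside an open set of measure at most $\delta$,
\[
\mu\big(\{x:\,||x|-\rho|<t\}\big)\le 6\,\delta^{-1}t\,\mu(\R^n)\qquad\text{for every }t>0.
\]
\end{lemma}

\begin{lemma}[{\cite[Lemma 1.1]{GG82}}]\label{lem_gg}
Let $\Phi\ge0$ be bounded on $[1,3/2]$ and let $A,q\geq0$. If $\Phi(\rho)\le\frac12\Phi(\rho')+A(\rho'-\rho)^{-q}$ whenever $1\le\rho<\rho'\le3/2$, then $\Phi(1)\le c(q)A$.
\end{lemma}

\section{Towards the optimal constants: a lower bound for supersolutions}\label{sec_inf}

Both halves of the Harnack inequality come from the following Caccioppoli-type estimate. We allow a constant source $f$, which will be useful in Section~\ref{sec_opt}.

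\begin{lemma}\label{lem_cacc}
Let $f\ge0$ be a constant, and let $u$ be a weak subsolution in $\Omega$ with $\E(u,\eta)\le-f\int\eta\dx$ for all test functions. Let $B\Subset\Omega$ be a ball, let $\psi\ge0$ be Lipschitz, and let $k\in\R$, $h>0$. Put
\[
F:=B\cap\{u>k+\psi\},\quad F':=B\cap\{u>k\},\quad \eta:=\chi_B\min\{h,(u-k-\psi)_+\},
\]
and assume that $F$ is contained in a compact subset of $B$. Then
\begin{align}
&\int_F\eta(x)\left[\frac f2+\int_{\{u\le k\}}(u(x)-u(y))^{p-1}K_0\dy\right]\dx\notag\\
&\qquad\le\Lambda\int_F\int_{F'}|\psi(x)-\psi(y)|^pK_0\dy\dx\label{cacc}\\
&\qquad\quad+\Lambda\int_F\eta(x)\int_{\R^n\setminus B}(u(y)-k)_+^{p-1}K_0\dy\dx.\notag
\end{align}
\end{lemma}

\begin{proof}
The function $\eta$ is a test function. In \eqref{half} we always have $x\in F$, and so $u(x)>k$. We split that integral according to the sign of $u(x)-u(y)$.

The region where $u(x)>u(y)$ contains $F\times\{u\le k\}$, on which $\eta(y)=0$. Together with the source, this gives the left-hand side of \eqref{cacc}.

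Now let $u(y)>u(x)$ and $\eta(x)>\eta(y)$. If $y\in B$, then $y\in F'$. Since $t\mapsto\min\{h,t_+\}$ is nondecreasing and $1$-Lipschitz,
\[
0<\eta(x)-\eta(y)\le\big(\psi(y)-\psi(x)\big)-\big(u(y)-u(x)\big).
\]
Hence both $\eta(x)-\eta(y)$ and $u(y)-u(x)$ are at most $|\psi(x)-\psi(y)|$, which gives the first term on the right. If $y\notin B$, then $\eta(y)=0$ and $u(y)-u(x)\le(u(y)-k)_+$, which gives the second.
\end{proof}

Set $\beta:=\min\{1,(p-sp)/n\}$. For measurable $A\subset B_2$ and $x\in B_2$ we have
\begin{equation}\label{riesz}
\int_A|x-y|^{p-sp-n}\dy\le c|A|^\beta .
\end{equation}
This is obvious if $p-sp\ge n$, and otherwise follows by replacing $A$ with a ball centered at $x$.

\begin{lemma}\label{lem_inf}
Let $f\ge0$ be a constant. Let $u$ be a weak supersolution in $B_2$, nonnegative in $B_2$, with $\E(u,\eta)\ge f\int\eta\dx$ for all test functions. Then
\[
f+\M(u_+)\le c\,\Lambda\Big[\big(\inf_{B_1}u\big)^{p-1}+\M(u_-)\Big].
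\]
\end{lemma}

\begin{proof}
Let $\eps=\eps(n,s,p)>0$ be small. By homogeneity we may suppose that $f+\M(u_+)=\Lambda/\eps$. It is then enough to show that $\M(u_-)\le1$ implies $u\ge1/2$ in $B_1$. For $j\ge0$ let
\[
\rho_j:=1+2^{-j-1},\qquad k_j:=\tfrac12+2^{-j-1},\qquad A_j:=B_{\rho_j}\cap\{u<k_j\}.
\]
With $Q:=\max\{2^{n+sp+1},2^{(p+1)/\beta}\}$, we prove by induction that $|A_j|\le|B_2|Q^{-j}$. This is clear for $j=0$. Suppose that it holds up to the index $j$.

Choose $0\le\psi\le1$ with $\psi=0$ in $B_{\rho_{j+1}}$, $\psi=1$ outside $B_{(\rho_j+\rho_{j+1})/2}$, and $|\nabla\psi|\le2^{j+3}$. We apply Lemma~\ref{lem_cacc} to $-u$, with $B=B_{\rho_j}$, $k=-k_j$ and $h=1$. Then $F\subset F'=A_j$, and $F\subset B_{(\rho_j+\rho_{j+1})/2}$ because $u\ge0$ in $B_2$.

Let $x\in F$. Since $u(x)<1$, the bracket on the left of \eqref{cacc} is at least
\[
\frac f2+\frac1c\M\big((u-1)_+\big)\ge\frac{\Lambda}{c\,\eps}-c .
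\]
For $0\le i<j$ and $y\in B_{\rho_i}\setminus B_{\rho_{i+1}}$ we have $|x-y|\ge2^{-i-4}$ and $(k_j-u(y))_+\le\chi_{A_i}(y)$. For $y\notin B_{\rho_0}$ we have $|x-y|\ge(1+|y|)/c$. Thus, by the induction hypothesis,
\[
\int_{\R^n\setminus B}(k_j-u(y))_+^{p-1}K_0\dy\le c+c\M(u_-)+c\sum_{i<j}2^{i(n+sp)}|A_i|\le c .
\]
If $\eps$ is small, independently of $j$, the last term of \eqref{cacc} can be absorbed on the left. By \eqref{riesz} we are left with
\[
\int\eta\dx\le c\,\eps\,2^{jp}|A_j|^{1+\beta}.
\]
As $\eta\ge2^{-j-2}$ on $A_{j+1}$, we conclude that
\[
|A_{j+1}|\le c\,\eps\,2^{j(p+1)}Q^{-j(1+\beta)}\le c\,\eps\, Q^{-j}\le|B_2|Q^{-j-1}
\]
for small $\eps$. This closes the induction, and so $|B_1\cap\{u<1/2\}|=0$.
\end{proof}

\begin{rem}\label{rem_torsion}
Let $u\geq0$ be the torsion function of $B_r$, that is, the solution with $f=1$ in $B_r$ which vanishes outside $B_r$. Lemma~\ref{lem_inf} and scaling give $\inf_{B_{r/2}}u\ge c^{-1}(r^{sp}/\Lambda)^{1/(p-1)}$. For $p=2$ this is \cite[Proposition 3.1]{Mos18} with $\delta=0$.
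\end{rem}

\section{Proof of the optimal Harnack inequality}\label{sec_harnack}

It remains to bound the supremum of a subsolution in terms of $\M(u_+)$. The next lemma is the main step.

\begin{lemma}\label{lem_small}
There is $\eps=\eps(n,s,p)\in(0,1)$ with the following property. If $u$ is a weak subsolution in $B_5$, $u\le8$ in $B_4$, and
\[
\M(u_+)\le a:=\left(\frac{\eps}{\Lambda\ell}\right)^{\theta},
\]
then $u\le4$ in $B_1$.
\end{lemma}

\begin{proof}
The constants below do not depend on $\eps$. Note that $a\le\eps^\theta$ is as small as we wish. Put
\[
\kappa:=\frac{sp}n,\qquad\sigma:=p-(n-1)(1+\kappa).
\]
Then $\sigma$ has the sign of $\frac n{n+sp}-\frac{n-1}p$, and $\sigma-\kappa=p-sp-(n-1)$. Define two lengths,
\[
t_0:=\begin{cases}a^{1/(n-1)}&\text{if }n\ge2,\\ a&\text{if }n=1,\end{cases}
\qquad
t_*:=\begin{cases}1&\text{if }\sigma\ge0,\\ t_0&\text{if }\sigma<0.\end{cases}
\]
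In all cases
\begin{equation}\label{param}
\Lambda a^{1+\kappa}t_*^\sigma=\Lambda a^{1/\theta}=\eps/\ell .
\end{equation}
Fix $\gamma=\gamma(n,s,p)\in(0,1)$ with $\gamma(n-1)<p-sp$ and, if $\sigma\ne0$, with $\gamma\kappa<|\sigma|$. Then
\begin{equation}\label{tstar}
1\le t_*^{-\gamma\kappa}\le t_*^\sigma .
\end{equation}
We write $\bar t:=\max\{t,t_0\}$ and $w(t):=\min\{1,t/t_0\}^{n-1}$. We shall use that
\begin{equation}\label{scales}
\int_0^{16}\left(\frac t{t_*}\right)^{\sigma-\kappa}w(t)^{1-\gamma}\left(\frac{\bar t}{t_*}\right)^{b\kappa}\dtt\le c
\end{equation}
holds for $b=1+\gamma$, and also for $b=1-\gamma$ if $\sigma\ne0$. To check this, let $q:=\sigma+(b-1)\kappa$. On $(0,t_0)$ the integrand is a multiple of $t^{p-sp-\gamma(n-1)}$, so this interval contributes $c(t_0/t_*)^q$. On $(t_0,16)$ the integrand is $(t/t_*)^q$. Either $q>0$ and $t_*=1$, or $q<0$ and $t_*=t_0$, and \eqref{scales} follows.

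\medskip
\emph{Step 1: good radii and a weight.}
Let $E:=B_4\cap\{u>1\}$, so that $|E|\le ca$. Apply Lemma~\ref{lem_max} to $\chi_E\dx$ with $\delta=1$. We get a compact set $G\subset[1,3]$ with $|G|\ge1$ such that $|E\cap\{||y|-\rho|<t\}|\le cat$ for all $\rho\in G$ and $t>0$. For $x\in B_4$ set
\[
d(x):=\operatorname{dist}(|x|,G),\qquad\bar d(x):=\max\{d(x),t_0\}\le3 .
\]
If $t\ge d(x)$, then $B_t(x)\subset\{||y|-\rho|<2t\}$ for some $\rho\in G$. Therefore
\begin{equation}\label{growth}
|E\cap B_t(x)|\le c\min\{at,t^n\}\le c\,a\,t\,w(t)\qquad\text{for }t\ge d(x).
\end{equation}

We claim that
\begin{equation}\label{kill}
\int_{B_4\setminus E}K_0(x,y)\dy\ge c^{-1}\big(a\bar d(x)\big)^{-\kappa}\qquad\text{for }x\in B_3 .
\end{equation}
Let $\varrho:=L(a\bar d(x))^{1/n}$, with $L=L(n,s,p)\ge1$ large. If $n\ge2$, then $a\le\bar d^{\,n-1}$, hence $\varrho\le L\bar d$, and \eqref{growth} gives $|E\cap B_\varrho(x)|\le caL\bar d=cL^{1-n}\varrho^n$. If $n=1$, then $\varrho\le\bar d$ for small $a$, and $|E\cap B_\varrho(x)|\le ca\bar d=c\varrho/L$. We choose first $L$ and then $\eps$, so that $E$ fills at most half of $B_\varrho(x)$ and $\varrho\le1$. The integral in \eqref{kill} is then at least $\varrho^{-sp}/c$, as claimed.

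Accordingly, we measure the sets $F\subset E$ by
\[
\mu(F):=\frac1a\int_F\left(\frac{t_*}{\bar d(x)}\right)^{\kappa}\dx .
\]
From this definition and $|E|\le ca$,
\begin{equation}\label{layer}
|F\cap\{d<t\}|\le c\,a\min\big\{1,\ \mu(F)(\bar t/t_*)^\kappa\big\}\qquad\text{for }t>0.
\end{equation}

\medskip
\emph{Step 2: the energy estimate.}
Let $\Gamma\subset G$ have positive measure, and let
\[
\psi(x):=8\,\frac{|\Gamma\cap(0,|x|)|}{|\Gamma|}.
\]
Let $B\subset B_4$ be a ball centered at the origin with radius larger than $\sup\Gamma$. Let $k\ge2$ and $h>0$, and define $F,F',\eta$ as in Lemma~\ref{lem_cacc}. Then $F\subset F'\subset E$, and $F\subset B_{\sup\Gamma}\subset B_3$ since $u\le8$. In each application we shall check that
\begin{equation}\label{tailhp}
\int_{\R^n\setminus B}(u(y)-k)_+^{p-1}K_0(x,y)\dy\le c\,a\,t_*^\sigma\qquad\text{for }x\in F .
\end{equation}

By \eqref{kill}, the left-hand side of \eqref{cacc}, with $f=0$, is at least $c^{-1}\int_F\eta\,(a\bar d)^{-\kappa}\dx$. By \eqref{tailhp} and \eqref{param}, its last term is at most $c\,\eps\, a^{-\kappa}\int_F\eta\dx$. Since $\bar d\le3$, this term can be absorbed when $\eps$ is small. To handle the remaining term, let
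\[
\Pi(t):=\big|\{(x,y)\in F\times F':\ |x-y|<t,\ \psi(x)\ne\psi(y)\}\big|
\]
and observe that
\[
|\psi(x)-\psi(y)|^pK_0(x,y)\le\frac{c}{|\Gamma|^{p}}\,|x-y|^{\sigma-\kappa-1}\le\frac{c}{|\Gamma|^{p}}\int_{|x-y|}^{2|x-y|}t^{\sigma-\kappa-1}\dtt .
\]
We integrate, divide by $a(at_*)^{-\kappa}$ and use \eqref{param} again. The result is
\begin{equation}\label{energy}
h\,\mu\big(B\cap\{u>k+h+\psi\}\big)\le\frac{c\,\eps}{\ell\,|\Gamma|^p}\int_0^{16}\left(\frac t{t_*}\right)^{\sigma-\kappa}\frac{\Pi(t)}{a^2t}\dtt .
\end{equation}
If $\psi(x)\ne\psi(y)$, some point of $\Gamma$ lies between $|x|$ and $|y|$. So every pair counted in $\Pi(t)$ satisfies
\begin{equation}\label{near}
d(x)\le\operatorname{dist}(|x|,\Gamma)<t .
\end{equation}

For the two remaining steps, fix radii $3>\rho_0>\rho_1>\dots>1$ with
\[
|G\cap(\rho_0,3)|=\tfrac12,\qquad|G\cap(\rho_{j+1},\rho_j)|=2^{-j-2}.
\]

\medskip
\emph{Step 3: reduction to weighted measure one.}
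We prove that
\begin{equation}\label{start}
\mu\big(B_{\rho_0}\cap\{u>3\}\big)\le1 .
\end{equation}
Take $\Gamma=G\cap(\rho_0,3)$ and $B=B_4$. Then \eqref{tailhp} follows from $\M(u_+)\le a$ and \eqref{tstar}. Let $Y(k):=\mu(B_4\cap\{u>k+\psi\})$. By \eqref{near} and \eqref{growth},
\[
\Pi(t)\le c\,a\,t\,w(t)\,|F\cap\{d<t\}| .
\]
If $\sigma\ne0$, we bound the minimum in \eqref{layer} by the power $1-\gamma$ of its second entry. Then \eqref{scales}, with $b=1-\gamma$, shows that the integral in \eqref{energy} is at most $cY(k)^{1-\gamma}$. If $\sigma=0$, then $t_*=1$ and $n-1-\kappa=p-sp>0$. By Fubini's theorem the same integral is at most
\[
\frac ca\int_F\int_{d(x)}^{16}t^{-\kappa}w(t)\dtt\dx\le\frac ca\int_F\bar d(x)^{-\kappa}\dx=c\,Y(k).
\]
Put $\gamma':=\gamma$ if $\sigma\ne0$, and $\gamma':=0$ if $\sigma=0$. We have shown that, for some $c_1=c_1(n,s,p)$,
\begin{equation}\label{phase1}
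h\,Y(k+h)\le c_1\frac\eps\ell\,Y(k)^{1-\gamma'}\qquad\text{for }k\ge2,\ h>0 .
\end{equation}

Since $t_0\ge a$, we have $Y(2)\le ca^{-\kappa}\le2^N$ for some positive integer $N\le c\log(e/a)$. By \eqref{phase1}, if $Y(k)\le2^i$, then $Y(k+h_i)\le2^{i-1}$ with $h_i:=2c_1\eps\ell^{-1}2^{-i\gamma'}$. Hence $Y(2+h_1+\dots+h_N)\le1$.

If $\sigma\ne0$, then $\sum h_i\le c\eps$. If $\sigma=0$, then $\ell=\log(e\Lambda)$, so $N\le c\,\ell\log(e/\eps)$ and $\sum h_i\le c\,\eps\log(e/\eps)$. This is the only place where the logarithm is needed. In both cases $Y(3)\le1$ for small $\eps$. As $\psi=0$ in $B_{\rho_0}$, \eqref{start} follows.

\medskip
\emph{Step 4: the final iteration.}
Let
\[
k_j:=4-2^{-j},\qquad A_j:=B_{\rho_j}\cap\{u>k_j\},\qquad Y_j:=\mu(A_j),
\]
and define $Q$ by $Q^\gamma=2^{n+p+2}$. We prove by induction that $Y_j\le Q^{-j}$. The case $j=0$ is \eqref{start}. Suppose that the bound holds up to the index $j$.

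Apply Lemma~\ref{lem_max}, with $\delta=2^{-j-4}$, to the restriction of $\mu$ to $A_j$. We obtain a set $\Gamma\subset G\cap(\rho_{j+1},\rho_j-2^{-j-4})$ with $|\Gamma|\ge2^{-j-3}$ and
\begin{equation}\label{second}
\mu\big(A_j\cap\{||y|-\rho|<t\}\big)\le c\,2^jt\,Y_j\qquad\text{for }\rho\in\Gamma,\ t>0 .
\end{equation}
We use Step 2 with this $\Gamma$ and with $B=B_{\rho_j}$, $k=k_j$, $h=2^{-j-1}$. Thus $F'=A_j$.

First we check \eqref{tailhp}. Let $x\in F$. Then $|x-y|\ge2^{-i-5}$ for $y\in B_{\rho_i}\setminus B_{\rho_{i+1}}$ and $0\le i<j$, while $|x-y|\ge(1+|y|)/c$ for $y\notin B_{\rho_0}$. By \eqref{layer} with $t=4$, and by \eqref{tstar},
\[
|A_i|\le c\,a\,(Y_it_*^{-\kappa})^\gamma\le c\,a\,t_*^\sigma Q^{-i\gamma}.
\]
The integral in \eqref{tailhp} is therefore at most $ca+c\sum_{i<j}2^{i(n+sp)}|A_i|\le cat_*^\sigma$, with $c$ independent of $j$.

Next we estimate $\Pi(t)$. If $x$ satisfies \eqref{near}, then $B_t(x)$ lies in a shell $\{||y|-\rho|<2t\}$ with $\rho\in\Gamma$, and $\bar d\le2\bar t$ on that shell. From \eqref{growth} and \eqref{second} we get
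\begin{align*}
|A_j\cap B_t(x)|&\le c\,a\,t\min\big\{w(t),\ 2^jY_j(\bar t/t_*)^\kappa\big\}\\
&\le c\,2^ja\,t\,w(t)^{1-\gamma}\big(Y_j(\bar t/t_*)^\kappa\big)^\gamma .
\end{align*}
Integrating over such $x\in A_j$ and using \eqref{layer},
\[
\Pi(t)\le c\,2^ja^2t\,w(t)^{1-\gamma}\big(Y_j(\bar t/t_*)^\kappa\big)^{1+\gamma}.
\]
The set on the left of \eqref{energy} contains $A_{j+1}$. Hence \eqref{scales}, with $b=1+\gamma$, yields
\[
Y_{j+1}\le c\,\eps\,2^{j(p+2)}Y_j^{1+\gamma}\le c\,\eps\,Q^{-j}\le Q^{-j-1}
\]
for small $\eps$. This closes the induction. It follows that $\mu(B_1\cap\{u>4\})=0$, which proves the lemma.
\end{proof}

\begin{thm}[\bf Optimal local boundedness]\label{thm_sup}
Every weak subsolution in $B_2$ satisfies
\[
\sup_{B_1}u_+^{p-1}\le c\,(\Lambda\ell)^\theta\M(u_+).
\]
\end{thm}

\begin{proof}
We may assume $\M(u_+)>0$. The function $\Phi(\rho):=\sup_{B_\rho}u_+$ is bounded on $[1,3/2]$. Let $1\le\rho<\rho'\le3/2$, $\delta:=(\rho'-\rho)/5$ and $z\in B_\rho$. Then $v:=u(z+\delta\,\cdot)$ is a weak subsolution in $B_5$, and $\M(v_+)\le c_2\delta^{-n}\M(u_+)$ with $c_2=c_2(n,s,p)$. Lemma~\ref{lem_small} applies to $v/T$, where
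\[
T:=\tfrac18\Phi(\rho')+\big(c_2\,a^{-1}\delta^{-n}\M(u_+)\big)^{\frac1{p-1}},
\]
and gives $u\le4T$ in $B_\delta(z)$. Since $z$ is arbitrary,
\[
\Phi(\rho)\le\tfrac12\Phi(\rho')+c\,(\rho'-\rho)^{-\frac n{p-1}}\big((\Lambda\ell)^\theta\M(u_+)\big)^{\frac1{p-1}}.
\]
We conclude by Lemma~\ref{lem_gg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_harnack}\,{\rm(i)}]
By scaling we take $x_0=0$, $r=1$ and $R\ge2$. Since $u\ge0$ in $B_R$,
\begin{equation}\label{Mtail}
\M(u_-)\le R^{-sp}\Tail(u_-;0,R)^{p-1}.
\end{equation}
Now combine Theorem~\ref{thm_sup} with Lemma~\ref{lem_inf} for $f=0$.
\end{proof}

\section{Proof of the weak Harnack and H\"older estimates}\label{sec_weak}

To go beyond the exponent $p-1$ we estimate the energy of the truncations of $u$, as is usual for equations with measure data (compare \cite{KMS15}). What matters here is that the bound is linear in $\Lambda$.

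\begin{lemma}\label{lem_trunc}
Let $u$ be a weak supersolution in $B_2$, nonnegative in $B_2$, with $\M(u)\le1$. For $k>0$, the function $u_k:=\min\{u_+,k\}$ satisfies
\[
\|u_k\|_{W^{s,p}(B_1)}^p\le c\,\Lambda k .
\]
\end{lemma}

\begin{proof}
First, $\int_{B_1}u_k^p\dx\le k\int_{B_1}u^{p-1}\dx\le ck$. For the seminorm, let $\delta:=\beta/2$, with $\beta$ as in \eqref{riesz}, and let $g(t):=1-(1+t)^{-\delta}$. Fix $\varphi\in C_0^\infty(B_{5/4})$ with $0\le\varphi\le2$ and $\varphi=2$ in $B_1$. We test with
\[
\eta:=\big(\varphi-g(u_+)-u_k/k\big)_+ .
\]
In $B_1$ we have $\eta=2-g(u)-u_k/k$. So on $B_1\times B_1$ the integrand of $\E(u,\eta)$ is at most $-k^{-1}|u_k(x)-u_k(y)|^pK_0$. Since $\E(u,\eta)\ge0$,
\begin{multline*}
\frac1k\int_{B_1}\int_{B_1}|u_k(x)-u_k(y)|^pK_0\dx\dy\\
\le2\Lambda\iint_{S}(u(x)-u(y))^{p-1}(\eta(x)-\eta(y))K_0\dx\dy,
\end{multline*}
where $S:=\{u(x)>u(y),\ \eta(x)>\eta(y)\}\subset B_{5/4}\times\R^n$. We must bound the last integral by a constant.

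The pairs with $y\notin B_{3/2}$ contribute at most $c\M(u)\le c$. For $(x,y)\in S$ with $y\in B_{3/2}$, write $X=1+u(x)$ and $Y=1+u(y)$, so that $X>Y\ge1$. Then
\[
0<\eta(x)-\eta(y)\le\varphi(x)-\varphi(y)-(Y^{-\delta}-X^{-\delta}),
\]
and $Y^{-\delta}-X^{-\delta}\ge\delta Y^{-\delta}(1-Y/X)$ by concavity. Hence $\eta(x)-\eta(y)\le c|x-y|$ and $X-Y\le c|x-y|XY^\delta$. These pairs therefore contribute at most
\[
c\int_{B_{3/2}}(1+u(x))^{p-1}\int_{B_{3/2}}(1+u(y))^{\delta(p-1)}|x-y|^{p-sp-n}\dy\dx .
\]
The inner integral is bounded, by H\"older's inequality with exponents $1/\delta$ and $1/(1-\delta)$, because $\delta n<p-sp$. Using $\M(u)\le1$ once more, we obtain the claim.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{thm_weak}]
Take $x_0=0$ and $r=1$. By Lemma~\ref{lem_inf} and \eqref{Mtail}, it suffices to show that $\M(u)=1$ implies $\|u\|_{L^t(B_1)}\le c\Lambda^{\nu-1/(p-1)}$. For $t\le p-1$ this is H\"older's inequality.

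Let now $sp<n$ and $1<q:=t/(p-1)<q_*:=n/(n-sp)$. Lemma~\ref{lem_trunc} and the Sobolev embedding give $k^p|B_1\cap\{u>k\}|^{1/q_*}\le c\Lambda k$. Together with Chebyshev's inequality, this yields
\[
|B_1\cap\{u^{p-1}>z\}|\le c\min\big\{z^{-1},(\Lambda/z)^{q_*}\big\}\qquad\text{for }z>0 .
\]
The two entries agree at $z_0=\Lambda^{n/(sp)}$. Integrating against $qz^{q-1}\,{\rm d}z$, we get $\int_{B_1}u^t\dx\le cz_0^{q-1}$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_holder}\,{\rm(i)}]
We follow the usual oscillation argument, keeping track of $\Lambda$. Normalize so that $x_0=0$, $R=1$ and $\sup_{B_1}|u|+\Tail(u;0,1)\le1$. Take $\tau\le s/2$, so that $\alpha(p-1)\le sp/2$. Let $j_0$ be the least integer with $2^{-j_0sp}\le\alpha^{p-1}$, and note that $\alpha j_0\le c$. It is then enough to construct nested intervals $I_j=[m_j,m_j+\omega_j]$, $j\geq0$, such that
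\[
u\in I_j\ \text{ a.e.\ in }B_{2^{-j}},\qquad\omega_j=2\cdot2^{-\alpha(j-j_0)_+}.
\]

For $j\le j_0$ take $I_j=[-1,1]$. Suppose the intervals have been found up to some $j\ge j_0$. Let $v$ be either the function $(u(2^{-j-1}\,\cdot)-m_j)/\omega_j$ or $1$ minus it, chosen so that $v\ge1/2$ on at least half of $B_2$. Then $v\ge0$ in $B_2$ and $\M(v_+)\ge1/c$. For $1\le i\le j$ we have $v_-\le2^{\alpha i}-1\le\alpha i2^{\alpha i}$ in $B_{2^{i+1}}$. Therefore
\[
\M(v_-)\le c\sum_{i\ge1}(\alpha i2^{\alpha i})^{p-1}2^{-isp}+c\,2^{-jsp}\omega_j^{1-p}\le c\,\alpha^{p-1}=\frac{c\,\tau^{p-1}}\Lambda .
\]
For small $\tau$, Lemma~\ref{lem_inf} gives $\inf_{B_1}v\ge c^{-1}\Lambda^{-1/(p-1)}\ge\alpha\ge1-2^{-\alpha}$. So in $B_{2^{-j-1}}$ the values of $u$ lie in a subinterval of $I_j$ of length $2^{-\alpha}\omega_j$, which we take as $I_{j+1}$.
\end{proof}

\section{Proof of the optimality}\label{sec_opt}

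In the examples we choose a function first, and then add to $K_0$ a kernel that cancels the error in its equation. We start from a bump that attains its maximum on a set of positive measure.

\begin{lemma}\label{lem_bump}
There are $c_0>0$ and $\zeta\in W^{s,p}(\R^n)$, depending only on $n,s,p$, such that $0\le\zeta\le\chi_{B_1}$, $|\{\zeta=1\}|>0$, and
\[
\E_0(\zeta,\eta)\le c_0\int_{B_1}\eta\dx\qquad\text{for all nonnegative }\eta\in W^{s,p}(\R^n).
\]
\end{lemma}

\begin{proof}
Let $\zeta$ minimize $\frac1p\E_0(\zeta,\zeta)-c_0\int\zeta\dx$ under the constraint $0\le\zeta\le\chi_{B_1}$. Truncation does not increase the energy. Hence, comparing with $(\zeta-t\eta)_+$ and letting $t\downarrow0$, we get the stated inequality.

Comparison with $0$ gives $\E_0(\zeta,\zeta)\le pc_0|B_1|$. Suppose that $\zeta<1$ a.e., and fix a nonnegative $\varphi\in C_0^\infty(B_1)$ with integral $1$. Comparing with $\min\{\zeta+t\varphi,1\}$ and using dominated convergence, we find $c_0\le\E_0(\zeta,\varphi)\le c\,c_0^{(p-1)/p}$. This is false if $c_0$ is large.
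\end{proof}

We call \emph{chain} a family of balls $D_i=B_{r_i}(z_ie_1)$, $i=1,\dots,m$, such that
\[
0=z_1<\dots<z_m\le8,\qquad\Lambda^{-1/(sp)}\le r_i\le1/8,
\]
and such that the doubled balls $2D_i$ are disjoint. We allow $m=1$. For $1\le i<m$ set
\[
d_i:=z_{i+1}-z_i,\qquad P_i:=\sum_{j\le i}r_j^{n-sp},\qquad h_i:=\left(\frac{P_i\,d_i^{\,n+sp}}{\Lambda\,r_i^n\,r_{i+1}^n}\right)^{\frac1{p-1}},
\]
and let $V:=\sum_{i\le m}r_i^n$.

\begin{lemma}\label{lem_chain}
There is $\eps_0=\eps_0(n,s,p)>0$ with the following property. Let $\Lambda\ge2$, and consider a chain with $\sum_{i<m}h_i\le\eps_0$. Then there are a kernel satisfying \eqref{hpK} and a function $u\in W^{s,p}(\R^n)$, with $0\le u\le1$ and $u=1$ in $D_m$, which is a weak supersolution in $B_{10}$ and a weak solution in $B_{10}\setminus\overline{D_m}$, and which satisfies
\[
\sup_{D_1}u\ge\frac12,\qquad\int_{\R^n}u^{p-1}\dx\le cV,\qquad\big(\inf_{B_1}u\big)^{p-1}\le\frac{cV}\Lambda .
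\]
\end{lemma}

\begin{proof}
\emph{Step 1: the kernel and a subsolution.}
Let $b_m:=1$ and $b_i:=b_{i+1}-h_i/(2\eps_0)$, so that $1/2\le b_i\le1$. Put
\[
v_i(x):=b_i\,\zeta\Big(\frac{x-z_ie_1}{r_i}\Big),\qquad v:=\sum_iv_i,\qquad C_i:=\{v_i=b_i\}\subset D_i .
\]
Choose $\varphi_i\in C_0^\infty(2D_i)$ with $0\le\varphi_i\le1$, $\varphi_i=1$ in $D_i$ and $|\nabla\varphi_i|\le c/r_i$. Let $\varphi:=\sum_i\varphi_i=\max_i\varphi_i$.

Let $\eta\in W^{s,p}(\R^n)$ be nonnegative and vanish in $D_m$. We have $v\ge v_i$, with equality where $\varphi_i>0$, so \eqref{half} gives $\E_0(v,\eta\varphi_i)\le\E_0(v_i,\eta\varphi_i)$. In the same way, $\E_0(v,\eta(1-\varphi))\le0$. By Lemma~\ref{lem_bump} and scaling,
\begin{equation}\label{leak}
\E_0(v,\eta)\le c_0\sum_{i<m}r_i^{-sp}\int_{D_i}\eta\dx .
\end{equation}

Define $g_0:=0$ and, for $1\le i<m$,
\[
g_i:=c_0r_i^{-sp}\chi_{D_i}+\frac{\chi_{C_i}}{|C_i|}\int g_{i-1}\dx .
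\]
Then $\int g_i\dx=c_0|B_1|P_i$ and $g_i\le cP_ir_i^{-n}$. Let $K_1$ be the symmetric kernel given by
\[
K_1(x,y):=\frac{g_i(x)}{2|C_{i+1}|\,(b_{i+1}-v(x))^{p-1}}\qquad\text{for }(x,y)\in D_i\times C_{i+1},\ i<m,
\]
and equal to zero off these sets and their reflections. On $D_i\times C_{i+1}$ we have $b_{i+1}-v(x)\ge h_i/(2\eps_0)$ and $|x-y|\le2d_i$. Hence $K_1\le c\,\eps_0^{p-1}\Lambda K_0\le\frac\Lambda2K_0$ for small $\eps_0$. Moreover,
\begin{equation}\label{flow}
\E_1(v,\eta)=\sum_{i<m}\left[\int g_i\dx\fint_{C_{i+1}}\eta\dx-\int g_i\eta\dx\right]=-c_0\sum_{i<m}r_i^{-sp}\int_{D_i}\eta\dx .
\end{equation}

Finally let $Z:=\R^n\setminus B_{10}$ and $W:=B_{10}\setminus\bigcup_i2D_i$. Set $K_2:=\frac\Lambda2K_0$ on $(W\times Z)\cup(Z\times W)$, and $K_2:=0$ elsewhere. Since $K_1K_2=0$ and $\Lambda\ge2$, the kernel $K:=K_0+K_1+K_2$ satisfies \eqref{hpK}. As $v=0$ in $W\cup Z$, we deduce from \eqref{leak} and \eqref{flow} that $\E(v,\eta)\le0$.

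\medskip
\emph{Step 2: the solution.}
Let $u$ minimize $\E(u,u)$ among the functions of $W^{s,p}(\R^n)$ equal to $1$ in $D_m$ and to $0$ in $Z$. Then $0\le u\le1$, and $\E(u,\eta)=0$ for every $\eta\in W^{s,p}(\R^n)$ that vanishes in $D_m\cup Z$. Comparison with $\min\{u+t\eta,1\}$ shows that $u$ is a weak supersolution in $B_{10}$.

For $\eta=(v-u)_+$ we have $\E(v,\eta)-\E(u,\eta)\le0$. By \eqref{half} and the strict monotonicity of $J$, the function $\eta$ is constant, hence zero. Thus $u\ge v\ge1/2$ in $C_1$.

The function $\varphi$ is a competitor, and $\E_1(\varphi,\varphi)=\E_2(\varphi,\varphi)=0$. Therefore
\[
\E(u,u)\le\sum_i\E_0(\varphi_i,\varphi_i)\le c\sum_ir_i^{n-sp}\le c\Lambda V .
\]
For $\delta\in(0,1)$ take $\eta=\min\{u/\delta,1\}-u$, which gives $\E(u,\min\{u/\delta,1\})=\E(u,u)$. The integrand on the left is nonnegative. Keeping only the part due to $K_2$ and letting $\delta\downarrow0$, we get
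\[
\Lambda\int_Wu(x)^{p-1}\int_ZK_0\dy\dx\le c\Lambda V .
\]
The inner integral is at least $1/c$, and $|\bigcup_i2D_i|\le cV$. It follows that $\int u^{p-1}\dx\le cV$.

\medskip
\emph{Step 3: the infimum.}
The ball $B':=B_{1/4}(-e_1/2)$ lies in $W\cap B_1$. For test functions $\eta$ in $B'$,
\[
\E_0(u,\eta)=-\E_2(u,\eta)\le-f\int\eta\dx,\qquad f:=c^{-1}\Lambda\big(\inf_{B_1}u\big)^{p-1}.
\]
We now apply our estimates, rescaled, to the kernel $K_0$, whose ellipticity ratio is $1$. Theorem~\ref{thm_sup} gives $u\le T:=cV^{1/(p-1)}$ in $\frac12B'$. Lemma~\ref{lem_inf}, applied to $T-u$ in $\frac12B'$, then gives $f\le cT^{p-1}+c\int u^{p-1}\dx\le cV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_harnack}\,{\rm(ii)}]
By Lemma~\ref{lem_chain}, it suffices to find a chain with
\[
z_m\ge3,\qquad\sum_{i<m}h_i\le\eps_0,\qquad V\le c(\Lambda\ell)^{-\theta}.
\]
The positivity of the infimum then follows from part (i). Let $\kappa$ and $\sigma$ be as in Section~\ref{sec_harnack}. In each case below we fix $L=L(n,s,p)$ large, and then take $\Lambda$ large.

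\smallskip
\emph{Case $\sigma>0$.} Take $m=2$, $z_2=3$ and $r_1=r_2=(L/\Lambda)^{1/(n+sp)}$. Then $h_1^{p-1}=3^{n+sp}/L$ and $V=2(L/\Lambda)^{n/(n+sp)}$.

\smallskip
\emph{Case $\sigma<0$.} Take $r_i=r:=(L/\Lambda)^{1/p}$, $d_i=4r$ and $m=\lceil1/r\rceil$. Then $P_i\le cr^{n-sp-1}$, so $h_i^{p-1}\le c/(\Lambda r)=cr^{p-1}/L$. Hence $\sum h_i\le cL^{-1/(p-1)}$ and $V\le2(L/\Lambda)^{(n-1)/p}$.

\smallskip
\emph{Case $\sigma=0$.} Here $n\ge2$, $\theta=1/(1+\kappa)=(n-1)/p$ and $n+sp-\kappa=p+1$. Let
\[
N:=\left\lfloor\frac{\log_2\Lambda}{4p}\right\rfloor,\qquad a:=\left(\frac L{N\Lambda}\right)^\theta .
\]
For $l=N,\dots,2N-1$, in this order, take $\lceil3\cdot2^l/N\rceil$ consecutive gaps $d_i$ equal to $2^{-l}$. Then $3\le z_m\le4$. Put $r_i:=(ad_i)^{1/n}$ for $i<m$, and $r_m:=r_{m-1}$, so that $r_i^n/2\le r_{i+1}^n\le r_i^n$.

Let us check that this is a chain. Since $d_i\ge\Lambda^{-1/(2p)}$, we have $(r_i/d_i)^n=ad_i^{1-n}\le a\Lambda^{\theta/2}$, which tends to $0$ as $\Lambda\to\infty$. So $r_i\le d_i/4$, and the doubled balls are disjoint. It also follows that $r_i^{n-1}\ge a$. Hence $r_i\ge(N\Lambda)^{-1/p}\ge\Lambda^{-1/(sp)}$ for large $\Lambda$.

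If $d_i=2^{-l}$, then
\[
P_i\le c\sum_{l'\le l}\frac{2^{l'}}N\big(a2^{-l'}\big)^{1-\kappa}\le\frac cN\,a^{1-\kappa}d_i^{-\kappa}.
\]
Consequently
\[
h_i^{p-1}\le\frac{c\,d_i^{\,n+sp-\kappa-2}}{N\Lambda a^{1+\kappa}}=\frac{c\,d_i^{\,p-1}}L .
\]
Thus $\sum h_i\le cL^{-1/(p-1)}$, and $V\le5a\le c(\Lambda\ell)^{-\theta}$.
\end{proof}

The same functions show that Theorem~\ref{thm_sup} is optimal.

\begin{proof}[Proof of the optimality in Theorem~\ref{thm_weak}]
Use Lemma~\ref{lem_chain} with $m=1$. The resulting supersolution satisfies
\[
\|u\|_{L^t(B_1)}\ge c^{-1}r_1^{n/t},\qquad\inf_{B_1}u\le c\,(r_1^n/\Lambda)^{\frac1{p-1}}.
\]
Choose $r_1=1/8$ if $t\le p-1$, and $r_1=\Lambda^{-1/(sp)}$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_holder}\,{\rm(ii)}]
All constants here are independent of $\alpha\in(0,s/2]$. Fix an integer $m\ge2$ with $m(p-1)\ge1$. Let $\vartheta$ be the odd function whose derivative is a multiple of $(1/4-t^2)_+^m$ and which equals $1$ for $t\ge1/2$. Define
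\[
\Theta(x):=\vartheta(x_1/|x|),\qquad u(x):=|x|^\alpha\Theta(x).
\]
By homogeneity, $\int|u(x)-u(y)|^pK_0\dy\le c|x|^{\alpha p-sp}$. So $u\in W^{s,p}_{\rm loc}(\R^n)$, and clearly $\M(u)<\infty$.

\medskip
\emph{Step 1: the equation for $K_0$.}
We show that
\begin{equation}\label{source}
\E_0(u,\eta)=\int f\eta\dx\quad\text{for }\eta\in C_0^\infty(\R^n),\qquad\text{with }|f(x)|\le c|x|^{\alpha(p-1)-sp}.
\end{equation}
For $1/2\le|x|\le2$, the quantity $|\nabla u|$ is comparable to $\alpha|\Theta|+|\nabla\Theta|>0$. Since $|\vartheta''|\le c(\vartheta')^{1-1/m}$, we have $|\nabla^2u|\le c|\nabla u|^{1-1/m}$ there. In particular the gradient of $|\nabla u|^{1/m}$ is bounded by $c$. Fix $|x|=1$, and put $\xi:=\nabla u(x)$ and $q:=|\xi|^{1/m}\le c$. For $|z|\le1/2$,
\[
u(x+z)-u(x)=\xi\cdot z+e(z),\qquad|e(z)|\le c(q+|z|)^{m-1}|z|^2 .
\]

Let $\Delta(z):=|J(\xi\cdot z+e(z))-J(\xi\cdot z)|$. If $p\ge2$, then $\Delta(z)\le c|z|^p$. If $p<2$, we use $\Delta\le c|e|^{p-1}$ for $|z|\ge q$, and $\Delta\le c|e||\xi\cdot z|^{p-2}$ for $|z|<q$. Since $m(p-1)\ge1$, both give
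\[
\Delta(z)\le c|z|^p\left|\frac{\xi\cdot z}{|\xi||z|}\right|^{p-2},
\]
and the last factor is integrable on the unit sphere. For every $p>1$ we thus have $\int_{B_{1/2}}\Delta(z)|z|^{-n-sp}\,{\rm d}z\le c$.

The function $J(\xi\cdot z)$ is odd, and $\alpha(p-1)\le sp/2$. Hence the integrals
\[
f_\delta(x):=2\int_{|x-y|>\delta}J(u(x)-u(y))K_0\dy
\]
are bounded by $c$ and converge as $\delta\downarrow0$. By homogeneity, $|f_\delta(x)|\le c|x|^{\alpha(p-1)-sp}$ for all $x\ne0$. This bound is locally integrable, and \eqref{source} follows by dominated convergence.

\medskip
\emph{Step 2: cancelling the source.}
For $i\in\mathbb Z$ let $R_i:=B_{2^{i+1}}\setminus B_{2^i}$ and $C_i:=R_i\cap\{\Theta=1\}$, and define
\[
P_i:=\sum_{l\ge0}\int_{R_{i-2l}}f_+\dx,\qquad g_i:=f_+\chi_{R_i}+P_{i-2}\frac{\chi_{C_i}}{|C_i|}.
\]
Then $\int g_i\dx=P_i$. Since $sp<n$, the series is dominated by a geometric one, and $g_i\le c\,2^{i(\alpha(p-1)-sp)}$. On $R_i\times C_{i+2}$ we have $u(y)-u(x)\ge\alpha2^{i\alpha}/2$. Let $K_1$ be the symmetric kernel given by
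\[
K_1(x,y):=\frac{g_i(x)}{2|C_{i+2}|\,(u(y)-u(x))^{p-1}}\qquad\text{for }(x,y)\in R_i\times C_{i+2},
\]
and equal to zero off these sets and their reflections. Then $K_1\le c\,\alpha^{1-p}K_0$. As in \eqref{flow}, with absolutely convergent sums,
\[
\E_1(u,\eta)=\sum_{i\in\mathbb Z}\left[P_i\fint_{C_{i+2}}\eta\dx-\int g_i\eta\dx\right]=-\int f_+\eta\dx .
\]

The same construction for $-u$, $-\Theta$ and $-f$ gives a symmetric kernel $0\le K_2\le c\,\alpha^{1-p}K_0$ with $\E_2(u,\eta)=\int f_-\eta\dx$. So $K:=K_0+K_1+K_2$ satisfies \eqref{hpK} with $\Lambda\le c\,\alpha^{1-p}$, and $\E(u,\eta)=0$ for all $\eta\in C_0^\infty(\R^n)$. By density, $u$ is a weak solution in $\R^n$.
\end{proof}

\end{document}
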